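\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{assumption}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\homeo}{\mathsf{Homeo}}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\fix}{\operatorname{\mathsf{Fix}}}
\newcommand{\fixphi}{\fix^\varphi}
\newcommand{\supp}{\operatorname{\mathsf{Supp}}}
\newcommand{\Gfrag}{G_{\mathsf{frag}}}
\newcommand{\hor}{\mathfrak{h}}
\newcommand{\Ccal}{\mathcal{C}}
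\newcommand{\Lcal}{\mathcal{L}}

\title[Commuting subgroups and locally moving groups]{Commuting subgroups and actions of locally moving groups on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the four main theorems of Brum, Matte Bon, Rivas, and Triestino on actions of locally moving groups on the line: rigidity of $C^1$ actions, the laminar/locally moving alternative, the horograding theorem, and local rigidity of the standard action. Each is proved in its original generality, by studying the fixed points of two commuting subgroups. Rigidity in class $C^1$ comes from a single relation, which expresses the fifth power of an element as a product of four conjugates of that element and its inverse. Local rigidity comes from an explicit finite list of inequalities, with no use of harmonic actions.
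\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with actions on the real line of a group $G$ that is given as a subgroup of $\homeo_0(\R)$, the group of increasing homeomorphisms. The inclusion is called the \emph{standard} action, and the problem is to compare other actions $\varphi\colon G\to\homeo_0(\R)$ with it. An action is \emph{irreducible} if no point is fixed by the whole group, and \emph{minimal} if each orbit is dense. Two irreducible actions are \emph{semi-conjugate} if some monotone map intertwines them, and \emph{positively} so if the map is non-decreasing.

We write $G_I$ for the subgroup of elements supported in an open interval $I$, and $G_c$ for the subgroup of compactly supported elements.

\begin{dfn}
The group $G$ is \emph{locally moving} if, whenever $I$ is an open interval, each point of $I$ is moved by some element of $G_I$.
\end{dfn}

Thompson's group $F$ is the basic example. The actions of such groups were described by Brum, Matte Bon, Rivas, and Triestino in the memoir \cite{BMRT}, whose structure theory has since been applied by Brum, Gilabert Vio, and Matte Bon \cite{BGM}. The memoir has four main theorems, recalled below. The statements are theirs, and our contribution is to the proofs. We know of no earlier proofs other than the original ones.

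\subsection{Rigidity of $C^1$ actions}

\begin{introthm}[$C^1$ rigidity]\label{t-C1}
Suppose that $G$ is locally moving and that $\varphi\colon G\to\Diff^1_0(\R)$ is irreducible. Then $\varphi$ is semi-conjugate to the standard action, or to a non-faithful action that factors through $G/[G_c,G_c]$.
\end{introthm}

The proof in \cite[Part I]{BMRT} uses the description of centralizers of minimal actions (see Malyutin \cite{Mal}), copies of $F$ obtained from the $2$-chain lemma \cite{KKL}, the structure of Conradian actions, and the $C^1$ Sacksteder theorem of Deroin, Kleptsyn, and Navas \cite{DKN}. We need none of these. We find $c\neq1$ such that $c^5$ is a product of four conjugates of $c^{\pm1}$. Where derivatives are close to $1$, comparing displacements in this relation gives $5\le4$, unless $c$ acts trivially.

Estimating displacements near the identity is the idea behind Thurston's stability theorem \cite{Thu} and Bonatti's approximate linearization (see \cite{BKKT}). A commuting element is used in \cite[\S5.2]{BMRT}, as it is here, to reach a region where such estimates apply.

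\subsection{The dynamics of $C^0$ actions}

Two open intervals \emph{cross} if they meet and neither contains the other.

\begin{dfn}
A \emph{covering lamination} is a family $\Lcal$ of non-empty bounded open intervals that covers $\R$, has no crossing pair, and is closed among such intervals under convergence of endpoints. An action $\varphi$ that preserves one is \emph{laminar}. It is \emph{horograded} by the standard action if some invariant covering lamination admits a monotone map $\hor\colon(\Lcal,\subseteq)\to\R$ with $\hor(\varphi(g)(I))=g(\hor(I))$ for all $g\in G$ and $I\in\Lcal$.
\end{dfn}

\begin{introthm}[Laminar or locally moving]\label{t-alt}
Suppose that $G$ acts minimally and that $G_c\ne\{1\}$. A faithful minimal action $\varphi$ of $G$ is then either laminar or locally moving. It is locally moving exactly when it is conjugate to the standard action and $G$ is locally moving.
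\end{introthm}

Let $\Gfrag$ be the normal subgroup generated by the elements supported in half-lines.

\begin{introthm}[Horograding]\label{t-horo}
Suppose that $G$ acts minimally and that $\Gfrag$ is non-trivial and finitely generated. Then $G$ is locally moving. Moreover, a faithful minimal action of $G$ that is not conjugate to the standard action is laminar and horograded by the standard action.
\end{introthm}

As in \cite[Part II]{BMRT}, the laminations consist of components of supports, and the main step for Theorem \ref{t-horo} is to show that one of two commuting subgroups has a fixed point. There, this step rests on Theorem \ref{t-alt}, on the description of centralizers, and on a classification of laminar actions into four types. Here it follows by taking the limit of one bounded monotone function (Lemma \ref{l-key}). The horograding is then given by a formula, with no Baire argument.

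\subsection{Local rigidity}

We give the space of irreducible actions the compact-open topology.

\begin{introthm}[Local rigidity]\label{t-lr}
Let $G$ be finitely generated and locally moving. Suppose that there are finitely generated subgroups $A,B$ and points $p,q,y,z$ such that
\[
G_{(-\infty,z)}\subseteq A\subseteq G_{(-\infty,p)}\quad\text{and}\quad G_{(y,+\infty)}\subseteq B\subseteq G_{(q,+\infty)}.
\]
Then the actions positively semi-conjugate to the standard one form an open subset of the space of irreducible actions.
\end{introthm}

This is the general form proved in \cite[\S16.2]{BMRT}. It covers the case where $G_{(-\infty,z)}$ and $G_{(y,+\infty)}$ are themselves finitely generated. The original proof combines Theorem \ref{t-horo} with the harmonic actions of Deroin, Kleptsyn, Navas, and Parwani \cite{DKNP}, a continuous retraction onto the space of these actions, and an analysis of the translation flow on that space. We write down the required neighborhood directly. The further results of \cite{BMRT} on that flow are not addressed here.

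\subsection{How to read this note}

Sections \ref{s-prel} and \ref{s-first} are common to all the proofs. Sections \ref{s-C1}, \ref{s-lam}, and \ref{s-lr} can then be read in any order. None of the four theorems is used to prove another, and their proofs invoke no result from the literature.

\section{Notation and general preliminaries}\label{s-prel}

We follow the notation of \cite{BMRT}. The line that carries the standard action is called $X$, and this action is written $g(x)$; the symbols $\fix$ and $\supp$ refer to it. Another action $\varphi$ is written $g.\xi$, and $\fixphi(H)$ is the set of common fixed points of a subset $H\subseteq G$. We set $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Semi-conjugacy}\label{ss-semi}

Let $j$ be a monotone equivariant map between irreducible actions, say non-decreasing. Its image is invariant, hence unbounded on both sides. So $\xi\mapsto\sup\{x:j(x)\le\xi\}$ is a non-decreasing equivariant map in the opposite direction. If the source is minimal, then $j$ is injective, because the set where $j$ is locally constant is open, invariant, and proper. If the target is minimal too, then $j$ has dense image, so it is a conjugacy.

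\subsection{Commuting subgroups}

Fix an action $\varphi$. The \emph{components} of an element or subgroup $H$ are the connected components of $\R\smallsetminus\fixphi(H)$. An interval is \emph{wandering} for a subgroup if each of its images under that subgroup equals it or misses it. We will use the following immediate facts, often without mention.
\begin{enumerate}[label=(F\arabic*)]
\item If $I$ is a component of a subgroup $H$, every $H$-orbit in $I$ accumulates on both ends of $I$.
\item\label{F-perm} An element $g$ that normalizes $H$ permutes the components of $H$. So if a component $I$ meets $g.I$, then $g$ preserves $I$ and fixes its endpoints.
\item\label{F-bdd} If $H$ has a fixed point and commutes with a subgroup that has none, then the components of $H$ are bounded.
\item In a faithful minimal action, a non-trivial normal subgroup has no fixed point.
\end{enumerate}

The next observation underlies \cite[\S8.3]{BMRT}.

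\begin{lem}\label{l-cross}
A component $I$ of a subgroup $H$ crosses no open interval $J$ that is wandering for $H$. This applies if $J$ is a component of a subgroup that contains $H$ or commutes with $H$.
\end{lem}

\begin{proof}
If they cross, each contains an endpoint of the other. The endpoint of $I$ in $J$ is fixed by $H$, so $H$ preserves $J$. Then $H$ fixes the endpoint of $J$ in $I$, which is absurd.
\end{proof}

\begin{lem}[Two covers]\label{l-covers}
Let $P,Q\subseteq G$ be subsets such that each element of $P$ commutes with each element of $Q$. Assume that every element of $P\cup Q$ has a fixed point, and that $\fixphi(P)=\fixphi(Q)=\varnothing$. Then every compact interval $K$ lies in a bounded component of an element of $P$. In particular, $P$ is infinite.
\end{lem}

\begin{proof}
All components of elements of $P\cup Q$ are bounded, by \ref{F-bdd}. Choose two finite covers of $K$ by such components, all meeting $K$, one cover coming from $P$ and the other from $Q$. Let $W$ be maximal for inclusion among the chosen intervals. An endpoint of $W$ lying in $K$ would belong to an interval of the other cover, and that interval would strictly contain $W$ by Lemma \ref{l-cross}. Hence $K\subset W$. If $W$ comes from $Q$, take an element of $P$ that moves $\sup W$: its component at that point contains $W$, by the same lemma.

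If $P$ were finite, we could choose $K$ containing a fixed point of each of its elements, a contradiction.
\end{proof}

\section{First results for actions on the line}\label{s-first}

\begin{assumption}\label{ass}
The group $G\subseteq\homeo_0(X)$ acts minimally on $X$, and $G_c\neq\{1\}$. We set $N=[G_c,G_c]$.
\end{assumption}

Locally moving groups satisfy this assumption. In fact, for them each $G_I$ acts minimally on $I=(u,v)$. Indeed, for $x<y$ in $I$, the $G_{(u,y)}$-orbit of $x$ accumulates on $y$, and the $G_{(x,v)}$-orbit of $y$ accumulates on $x$.

\subsection{A conjugacy class with fixed points}

Let $a\in G_c$ be non-trivial. As $G_c$ has no fixed point in $X$, some $t\in G_c$ moves $\supp(a)$ off itself, and then $[a,t]\ne1$. Thus $N$ is a non-trivial normal subgroup, and we can repeat this choice with $a,t\in N$. Fix such a pair and set $c=[a,t]$. Since $a$ commutes with $tat^{-1}$, we have
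\begin{equation}\label{e-power}
c^n=[a^n,t]\quad\text{for all }n\in\Z.
\end{equation}
Let $\Ccal$ be the conjugacy class of $c$ in $G$. For $x\in X$, define
\[
L_x=\langle\Ccal\cap G_{(-\infty,x)}\rangle\quad\text{and}\quad R_x=\langle\Ccal\cap G_{(x,+\infty)}\rangle .
\]
These two subgroups are non-trivial and commute. The first increases with $x$, the second decreases, and each family has union $\langle\Ccal\rangle\subseteq N$. Moreover $gL_xg^{-1}=L_{g(x)}$ and $gR_xg^{-1}=R_{g(x)}$.

\begin{rem}\label{r-extremum}
Let $\varphi$ be an irreducible action. Each $L_x$ is conjugate to a subgroup of each $L_y$. So whether $\fixphi(L_x)$ is empty, bounded above, or bounded below does not depend on $x$. If this set is non-empty and bounded on one side, its extreme point on that side is a monotone equivariant function of $x$. Then $\varphi$ is semi-conjugate to the standard action. The same goes for $R_x$.
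\end{rem}

The next lemma is a version of a result in \cite[\S4.2]{BMRT}. Its proof starts from two familiar devices: identity \eqref{e-power}, as used for stable commutator length (see Kotschick \cite{Kot}), and the bound on commutators behind the Milnor--Wood inequality \cite{Woo}.

\begin{lem}\label{l-fixed}
In any action of $G$ on the line, every finitely generated subgroup of $\langle\Ccal\rangle$ has a fixed point.
\end{lem}

\begin{proof}
Suppose first that $c$ has no fixed point. Some conjugate of $c$ has support disjoint from those of $a$ and $t$, and in a suitable coordinate it acts by $\xi\mapsto\xi\pm1$. If $g$ commutes with this conjugate, any two values of the function $\xi\mapsto g.\xi-\xi$ differ by at most $1$. So a commutator of two such elements moves no point by more than $2$. By \eqref{e-power}, the orbits of $c$ are bounded, a contradiction. Hence every element of $\Ccal$ has a fixed point.

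A finite subset $P\subset\Ccal$ commutes with a conjugate $Q$ of itself, obtained by moving its support far away. If $P$ had no common fixed point, neither would $Q$, and this contradicts Lemma \ref{l-covers}.
\end{proof}

\subsection{The locally moving case}

The computation in the next lemma goes back to Higman \cite{Hig}. It is used quantitatively by Burago, Ivanov, and Polterovich \cite{BIP}, and by Gal and Gismatullin \cite{GG}.

\begin{lem}\label{l-lm}
If $G$ is locally moving, the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{i-half} In the standard action, $L_x$ has no fixed point in $(-\infty,x)$, and $R_x$ has none in $(x,+\infty)$.
\item\label{i-normal} Every non-trivial normal subgroup of $G$ contains $N$. In particular $\langle\Ccal\rangle=N$.
\item\label{i-rel} There are $h_1,\dots,h_4\in N$ such that
\begin{equation}\label{e-relation}
c^5=(h_1ch_1^{-1})\,(h_2c^{-1}h_2^{-1})\,(h_3ch_3^{-1})\,(h_4c^{-1}h_4^{-1}).
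\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The subgroup $L_x$ is non-trivial and normal in $G_{(-\infty,x)}$, which acts minimally on $(-\infty,x)$. This and the symmetric remark give \ref{i-half}.

Let $f,g\in G_c$ and $k\in G\smallsetminus\{1\}$. Choose a point $x$ and an open interval $U\ni x$ with $k(U)\cap U=\varnothing$. By \ref{i-half}, there is $h\in L_xR_x\subseteq N$ such that $h(U)$ contains the supports of $f$ and $g$. The element $d=hkh^{-1}$ moves $h(U)$ off itself, so $df^{-1}d^{-1}$ commutes with $g$. Therefore
\[
[f,g]=[[f,d],g]=(fdf^{-1})\;d^{-1}\;(gdg^{-1})\;(gf\,d^{-1}f^{-1}g^{-1}).
\]
This proves \ref{i-normal}. For \ref{i-rel}, take $(f,g,k)=(a^5,t,c)$ and use \eqref{e-power}.
\end{proof}

The following criterion corresponds to the one in \cite[\S4.1]{BMRT}. We need no case analysis, because the maps in Remark \ref{r-extremum} are monotone by construction.

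\begin{prop}[Recognizing the standard action]\label{p-standard}
Let $G$ be locally moving. Let $\varphi$ be an action in which $N$ has no fixed point, while $L_x$ and $R_x$ each have one. Then $\varphi$ is semi-conjugate to the standard action.
\end{prop}

\begin{proof}
By Remark \ref{r-extremum}, we only have to rule out that the sets $\fixphi(L_y)$ and $\fixphi(R_y)$ are all unbounded above. Suppose that they are. Fix $x\in X$ and $\xi\in\fixphi(R_x)$, and set
\[
\lambda(y)=\min\big(\fixphi(L_y)\cap[\xi,+\infty)\big).
\]
The map $\lambda\colon X\to\R$ is non-decreasing and $R_x$-equivariant. For $y>x$, the $R_x$-orbit of $y$ is unbounded above by Lemma \ref{l-lm}, whereas the $R_x$-orbit of $\lambda(y)$ stays below a point of $\fixphi(R_x)$. Hence $\lambda$ is bounded above. Its limit at $+\infty$ is fixed by every $L_y$, hence by $N$, a contradiction.
\end{proof}

\section{Differentiable actions}\label{s-C1}

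We first show that relation \eqref{e-relation} forces $c$ to be trivial in any action that is $C^1$-close to the identity.

\begin{lem}\label{l-small}
Let $c,h_1,\dots,h_4$ be increasing $C^1$ diffeomorphisms of a compact interval that satisfy \eqref{e-relation}. Suppose that their derivatives take values in $[\theta^{-1},\theta]$, where $1<\theta^5<5/4$. Then $c$ is the identity.
\end{lem}

\begin{proof}
Write $\|g\|=\max_\xi|g(\xi)-\xi|$. This quantity is subadditive, and $\|g^{-1}\|=\|g\|$. The mean value theorem gives $\|h_ic^{\pm1}h_i^{-1}\|\le\theta\|c\|$. Let $\xi$ be a point that realizes $\|c\|$. The sequence $\xi,c(\xi),\dots,c^5(\xi)$ is monotone, and each of its five steps has length at least $\theta^{-4}\|c\|$. Thus
\[
5\theta^{-4}\|c\|\le\|c^5\|\le4\theta\|c\|,
\]
and so $\|c\|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-C1}]
Suppose first that $Z=\fixphi(N)$ is non-empty. This closed set is $G$-invariant, hence unbounded on both sides. Extending the action on $Z$ affinely to the complementary intervals gives an action of $G/N$. The map $\xi\mapsto\max(Z\cap(-\infty,\xi])$ is a semi-conjugacy from $\varphi$ to that action.

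Suppose now that $N$ has no fixed point. As $N=\langle\Ccal\rangle$, the element $c$ acts non-trivially. By Proposition \ref{p-standard}, it is enough to show that $L_x$ and $R_x$ have fixed points. Assume that $R_x$ has none, the other case being symmetric.

Let $\Gamma=\langle c,h_1,\dots,h_4\rangle\subseteq N$, and take $x$ large enough for $R_x$ to commute with $\Gamma$. By Lemma \ref{l-fixed} and \ref{F-bdd}, the components of $\Gamma$ are bounded. Choose one, say $I$, on which $c$ acts non-trivially, and choose $f\in R_x$ that moves $\alpha=\inf I$. The element $f$ has a fixed point by Lemma \ref{l-fixed}. So, after possibly inverting $f$, the strictly monotone sequence $f^n.\alpha$ converges to a point $\zeta\in\R$. The intervals $f^n.I$ are distinct components of $\Gamma$, so they are disjoint and shrink to $\zeta$.

The points $f^n.\alpha$ are fixed by $\Gamma$, so each element of $\varphi(\Gamma)$ has derivative $1$ at $\zeta$. By continuity of derivatives, Lemma \ref{l-small} applies on the closure of $f^n.I$ for large $n$. Hence $c$ acts trivially on $f^n.I$. Since $c$ commutes with $f$, it acts trivially on $I$, a contradiction.
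\end{proof}

\begin{rem}
The complement stated in \cite[\S5.3]{BMRT} follows. The group $N$ is perfect, because $c\in[N,N]$. It is locally moving, because $N\cap G_I$ is normal in $G_I$ and contains a conjugate of $c$, by Lemma \ref{l-lm}\ref{i-half}. So the second part of the proof applies to the action of $N$ on each of its components, and that action is semi-conjugate to the standard one.
\end{rem}

\section{Laminations and horogradings}\label{s-lam}

In this section we prove Theorems \ref{t-alt} and \ref{t-horo}. Both proofs use the following remark and lemma. The last step in the proof of the lemma is taken from \cite[\S9.1]{BMRT}.

\begin{rem}\label{r-closure}
Suppose that a minimal action preserves a non-empty family of non-empty bounded open intervals, no two of which cross. Then the closure of this family is an invariant covering lamination. Indeed, crossing is an open condition, and the union of the family is open and invariant.
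\end{rem}

\begin{lem}\label{l-criterion}
Under Assumption \ref{ass}, suppose that some $\fix(G_{(-\infty,x)})$ is bounded below and that some $\fix(G_{(y,+\infty)})$ is bounded above. Then $G$ is locally moving.
\end{lem}

\begin{proof}
By conjugation, the hypothesis holds for all $x$ and $y$. The map $x\mapsto\min\fix(G_{(-\infty,x)})$ is non-decreasing and equivariant, so by \S\ref{ss-semi} it is a homeomorphism of $X$ that commutes with $G$. It fixes $\sup\supp(c)$, so it is the identity by minimality. Thus $G_{(-\infty,x)}$ has no fixed point in $(-\infty,x)$. Likewise $G_{(x,+\infty)}$ has none in $(x,+\infty)$.

Now let $I$ be an open interval and $x\in I$. Take $g\in G_c$ that moves $x$. By the above, some $k\in G_{(-\infty,x)}G_{(x,+\infty)}$ sends $\supp(g)$ into $I$. Then $kgk^{-1}$ belongs to $G_I$ and moves $x$.
\end{proof}

\subsection{The alternative}

We use the wandering intervals of \cite[\S8.3]{BMRT}, and find them by Lemma \ref{l-covers}.

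\begin{proof}[Proof of Theorem \ref{t-alt}]
A locally moving action is not laminar. Indeed, elements supported near the two endpoints of a bounded interval can push both endpoints slightly to the right, and this creates a crossing. It is therefore enough to take a faithful minimal action $\varphi$ that is not laminar, and to show that it is conjugate to the standard action and that $G$ is locally moving. We first observe:
\begin{equation}\tag{$*$}\label{e-star}
\text{no bounded component of a subgroup $H\subseteq L_x$ is wandering for $L_x$.}
\end{equation}
Suppose that $I$ is such a component. If $g(x)\ge x$, then $g.I$ is wandering for $L_{g(x)}\supseteq H$, so it does not cross $I$ by Lemma \ref{l-cross}. If $g(x)<x$, apply this to $g^{-1}$. So the orbit of $I$ has no crossings, and $\varphi$ is laminar by Remark \ref{r-closure}. This proves \eqref{e-star}. The same holds for $R_x$.

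In particular, neither $L_x$ nor $R_x$ has a bounded component. Both act non-trivially, so by \ref{F-bdd} either both have fixed points or neither does.

Suppose that neither does. Choose $l\in L_x$ and $\xi$ with $l.\xi\ne\xi$. By Lemmas \ref{l-covers} and \ref{l-fixed}, some element of $R_x$ has a bounded component $W$ containing $\xi$ and $l.\xi$. This interval is wandering for $L_x$, so its stabilizer $H$ in $L_x$ contains $l$. The component of $H$ at $\xi$ lies in $W$ and is wandering for $L_x$, which contradicts \eqref{e-star}.

So $L_x$ and $R_x$ both have fixed points, and each has a component that is a half-line. By Remark \ref{r-extremum} and \S\ref{ss-semi}, the action $\varphi$ is conjugate to the standard one. Hence $L_x$ and $R_x$ have unbounded components in $X$ as well, and Lemma \ref{l-criterion} shows that $G$ is locally moving.
\end{proof}

\subsection{Horograding by the standard action}

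Let $G$ be as in Theorem \ref{t-horo}. We can write $\Gfrag=\langle A,B\rangle$ with finitely generated subgroups $A\subseteq G_{(-\infty,p)}$ and $B\subseteq G_{(q,+\infty)}$. The normal subgroup $\Gfrag$ has no fixed point in $X$. Therefore $A$ has none in $(-\infty,q]$, and $B$ has none in $[p,+\infty)$.

The subgroups $A$ and $B$ do not commute, since otherwise both would fix $\sup\supp(A)$. As $[A,B]\subseteq G_c$, Assumption \ref{ass} holds. By Lemma \ref{l-criterion}, $G$ is locally moving.

\begin{lem}[Key lemma]\label{l-key}
In any action of $G$ in which $\Gfrag$ has no fixed point, at least one of $L_x$ and $R_x$ has a fixed point.
\end{lem}

\begin{proof}
Suppose that neither has one. Fix finite generating sets of $A$ and $B$, and a compact interval $K$ that meets its image under each generator. By Lemmas \ref{l-covers} and \ref{l-fixed}, we can successively find bounded intervals
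\[
K\subset V\subset U\subset V',
\]
where $V$ and $V'$ are components of elements of $R_p$, and $U$ is a component of an element $l\in L_q$.

Since $A$ commutes with $R_p$, it preserves $V$ and $V'$ by \ref{F-perm}. Hence $K\subset f.U\subset V'$ for every $f\in A$. If moreover $f(q)\le q$, then $f.U$ is a component of $flf^{-1}\in L_q$. This element commutes with $B$, so $B$ preserves $f.U$, again by \ref{F-perm}. For $x\in X$, set
\[
m(x)=\sup\{f.(\sup U):\ f\in A,\ f(q)\le x\}.
\]
The set on the right is non-empty, because $A$ has no fixed point in $(-\infty,q]$. The map $m$ is non-decreasing and $A$-equivariant, and it takes values in $\overline{V'}$. So it has a finite limit at $-\infty$, and this limit is fixed by $A$. The limit is also fixed by $B$, since $B$ fixes $m(x)$ for all $x\le q$. Thus $\Gfrag$ has a fixed point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-horo}]
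Let $\varphi$ be faithful and minimal, so that $N$ and $\Gfrag$ have no fixed point. If $L_x$ and $R_x$ both have fixed points, then $\varphi$ is conjugate to the standard action, by Proposition \ref{p-standard} and \S\ref{ss-semi}. Otherwise exactly one of them does, by Lemma \ref{l-key}. After possibly reversing the orientation of $X$, we may assume that it is $L_x$.

The components of the subgroups $L_x$, for $x\in X$, form a non-empty invariant family. They are bounded by \ref{F-bdd}, and they do not cross by Lemma \ref{l-cross}. By Remark \ref{r-closure}, the closure $\Lcal$ of this family is an invariant covering lamination. For $I\in\Lcal$, set
\[
\hor(I)=\inf\{x\in X:\ I\cap\fixphi(L_x)=\varnothing\}.
\]
This map is non-decreasing and equivariant, and it remains to see that its values are finite. The closed sets $\fixphi(L_x)$ decrease and have empty intersection, so one of them misses the compact set $\overline I$. Hence $\hor(I)<+\infty$. The union of all $I\in\Lcal$ with $\hor(I)=-\infty$ is open and invariant, and it misses the non-empty sets $\fixphi(L_x)$. By minimality, it is empty.
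\end{proof}

\begin{rem}
The version of Theorem \ref{t-horo} up to semi-conjugacy follows as in \cite[\S9.2]{BMRT}. Let $\varphi$ be irreducible. If $N$ has a fixed point, then $\varphi$ is semi-conjugate to an action of $G/N$, as in Section \ref{s-C1}. Otherwise the finitely generated group $\Gfrag\supseteq N$ has no fixed point, so a compact interval meets every orbit. Such an action is semi-conjugate to a minimal action or to an action by integer translations (see \cite[\S2.1.2]{Nav}). In the new action $N$ still has no fixed point. That action is therefore minimal, and faithful by Lemma \ref{l-lm}\ref{i-normal}, so Theorem \ref{t-horo} applies to it.
\end{rem}

\section{Local rigidity}\label{s-lr}

We show that finitely many strict inequalities guarantee the hypotheses of Proposition \ref{p-standard}.

\begin{proof}[Proof of Theorem \ref{t-lr}]
After increasing $p$, we may assume that $q<p$. Let $S$ be a finite set containing the identity and generating sets of $G$, $A$, and $B$. Take $x_1$ close to $-\infty$ and $x_2$ close to $+\infty$. We can then find intervals $[u_1,v_1]\subset(-\infty,q)$ and $[u_2,v_2]\subset(p,+\infty)$ with $u_i<s(x_i)<v_i$ for all $s\in S$. By Lemma \ref{l-lm}\ref{i-half}, there are $g_1\in L_q$ and $g_2\in R_p$ with $g_i(u_i)>v_i$.

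Let $\varphi$ be positively semi-conjugate to the standard action. By \S\ref{ss-semi}, there is a strictly increasing equivariant map $X\to\R$. Let $\alpha_i,\xi_i,\beta_i$ be the images of $u_i,x_i,v_i$. The conditions
\begin{equation}\label{e-open}
\alpha_i<\psi(s)(\xi_i)<\beta_i<\psi(g_i)(\alpha_i)\qquad(s\in S,\ i\in\{1,2\})
\end{equation}
define an open neighborhood of $\varphi$. Let $\psi$ be an irreducible action that satisfies them; from now on, components refer to $\psi$. The interval $J_i=[\alpha_i,\beta_i]$ meets its image under each $s\in S$, and it contains no fixed point of $g_i$.

By \ref{F-perm}, the component of $N$ containing $J_1$ is $G$-invariant, so it is the whole line. Thus $N$ has no fixed point. The component of $g_1$ containing $J_1$ is $B$-invariant, because $B$ commutes with $g_1$. It is not the whole line, by Lemma \ref{l-fixed}. So it has an endpoint, which is fixed by $R_y\subseteq B$. In the same way, $g_2$ provides a fixed point of $L_z\subseteq A$. By Proposition \ref{p-standard} and \S\ref{ss-semi}, there is a monotone map $\pi\colon\R\to X$ that intertwines $\psi$ with the standard action.

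It remains to check that $\pi$ is non-decreasing. The set $\pi(J_i)$ contains $s(\pi(\xi_i))$ for every $s\in S$. As $G$ has no fixed point in $X$, this set is not a single point, so $\pi(\alpha_i)\ne\pi(\beta_i)$. By \eqref{e-open} and monotonicity, it follows that $g_i$ moves $\pi(\alpha_i)$. Hence $\pi(\alpha_1)<q<p<\pi(\alpha_2)$. Since $\alpha_1<\alpha_2$, the map $\pi$ is non-decreasing.
\end{proof}

\end{document}
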